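\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The rate of stochastic stability]{On the rate of stochastic stability of expanding circle maps with neutral fixed points}
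\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and van Strien proved that $x\mapsto x+x^{1+\alpha} \bmod 1$, $0<\alpha<1$, is strongly stochastically stable under uniform additive noise. We find the exact rate, for every additive noise of finite variance. For centred noise of size $\eps$, the total variation distance between the stationary and the invariant measure is asymptotic to an explicit constant times $\eps^{2(1-\alpha)/(2+\alpha)}$. For biased noise the exponent is $(1-\alpha)/(1+\alpha)$. We also obtain the optimal exponent for their class of piecewise $C^{1+\alpha}$ maps, and for $\alpha\ge1$ we identify the zero-noise limit for any number of neutral fixed points.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how far a small noise moves the invariant measure of an intermittent circle map. Let $\T=\R/\Z$. For $\alpha>0$ and $0<\theta\le1$, let $\sE_{\alpha,\theta}$ be the class of orientation preserving covering maps $f\colon\T\to\T$ for which there are a finite set $P\supset f(P)$ and a non-empty set $\cN\subset P$ of fixed points with the following properties.
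\begin{enumerate}
\item[(E1)] $f$ is $C^1$ outside $P$. At every $x$ the one-sided limits of $Df$ exist and satisfy $Df(x^-)\ge Df(x^+)\ge1$, and $Df(x^+)=1$ exactly when $x\in\cN$.
\end{enumerate}
A side of $p\in\cN$ is called \emph{neutral} if $Df$ tends to $1$ from that side, and \emph{repelling} otherwise. The right side is always neutral.
\begin{enumerate}
\item[(E2)] On each neutral side, $Df(x)-1\sim(1+\alpha)a_p^\pm|x-p|^\alpha$ as $x\to p^\pm$, with $a_p^\pm>0$. Moreover, for $y$ close to $p$ on that side and $x$ between $p$ and $y$,
$$|Df(x)-Df(y)|\le C|y-p|^{\alpha-\theta}|x-y|^\theta .$$
\item[(E3)] $Df$ is $\theta$-H\"older on each interval in $\T\setminus P$ which does not accumulate on $\cN$ from a neutral side.
\end{enumerate}
For $\alpha<1$, the class $\sE_{\alpha,\alpha}$ contains every map considered in \cite{SvS} that has a neutral fixed point. The Pomeau--Manneville map $x+x^{1+\alpha}\bmod1$ and the Liverani--Saussol--Vaienti map \cite{LSV} belong to $\sE_{\alpha,1}$.

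A map $f\in\sE_{\alpha,\theta}$ has an invariant density $h$ for which the limits
$$s_p^\pm=a_p^\pm\lim_{x\to p^\pm}|x-p|^\alpha h(x)\in(0,\infty)$$
exist on the neutral sides. This goes back to Thaler \cite{T} for smooth maps, and we prove the version we need in Proposition~\ref{prop:det}. When $\alpha<1$ we normalise $h$ so that $\mu=h\,dx$ is a probability measure.

Now let $\xi$ be any real random variable with $0<\sigma^2:=\E\xi^2<\infty$, and put $m=\E\xi$. We consider the random orbits
$$x_{n+1}=f(x_n)+t_n\bmod 1,$$
where $t_0,t_1,\dots$ are independent copies of $t=\eps\xi$. A probability measure is \emph{stationary} if it is invariant for this Markov chain. We write $d_{tv}(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$, and $\Delta_p$ for the Dirac measure at $p$. Put
$$\gamma=\frac2{2+\alpha}\ \text{ if }m=0,\qquad\gamma=\frac1{1+\alpha}\ \text{ if }m\ne0,\qquad\delta=\eps^\gamma .$$

The noise reshapes the density at distance of order $\delta$ from $\cN$, and the new shape is as follows. For $p\in\cN$, let $X_p=\R$ if both sides of $p$ are neutral, and $X_p=(0,\infty)$ otherwise. For $v\in X_p$, with $\pm$ the sign of $v$, let
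$$b(v)=a_p^\pm v|v|^\alpha,\qquad S(v)=s_p^\pm v,\qquad H_p^0(v)=S(v)/b(v).$$
If $m=0$, put $B(v)=2\sigma^{-2}\int_0^vb$ and
\begin{equation}\label{eq:H0}
H_p(v)=\frac2{\sigma^2}e^{B(v)}\int_v^\infty(S-c_p)e^{-B},\qquad c_p=\frac{\int_{X_p}Se^{-B}}{\int_{X_p}e^{-B}} .
\end{equation}
If $m\ne0$, let $v_p$ be the zero of $b+m$ in $X_p$, or $v_p=0$ if there is none, and put
\begin{equation}\label{eq:H1}
H_p(v)=\frac{S(v)-S(v_p)}{b(v)+m}.
\end{equation}

\begin{mainthm}
Let $f\in\sE_{\alpha,\theta}$ with $0<\alpha<1$, and let $\xi$ be as above. There are $c,C>0$ such that the following hold for all small $\eps>0$.
\begin{enumerate}
\item There is a unique absolutely continuous stationary measure $\mu_\eps$. Its density is bounded away from zero, and for Lebesgue almost every $x_0$ one has $\frac1n\sum_{i<n}\Delta_{x_i}\to\mu_\eps$ almost surely. If $\xi$ has a density, there is no other stationary measure.
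\item $\mu$ is the only absolutely continuous invariant probability measure of $f$, and
$$c\,\eps^{\gamma(1-\alpha)}\le d_{tv}(\mu_\eps,\mu)\le C\Big(\eps^{\gamma(1-\alpha)}+\eps^\theta\log\frac1\eps\Big).$$
\item Suppose $\theta>\gamma(1-\alpha)$, which is automatic when $\theta=1$. Then $H_p-H_p^0\in L^1(X_p)$. With $\kappa_p=\int_{X_p}(H_p-H_p^0)$, we have
$$\lim_{\eps\to0}\frac{d_{tv}(\mu_\eps,\mu)}{\eps^{\gamma(1-\alpha)}}=\frac12\sum_{p\in\cN}\|H_p-H_p^0\|_{L^1(X_p)}+\frac12\Big|\sum_{p\in\cN}\kappa_p\Big|,$$
and $\eps^{-\gamma(1-\alpha)}(\mu_\eps-\mu)\to\sum_p\kappa_p(\Delta_p-\mu)$ in the weak star topology.
\end{enumerate}
Furthermore:
\begin{enumerate}
\item[(4)] For each $\theta<1$ there is $f\in\sE_{\alpha,\theta}$ with $d_{tv}(\mu_\eps,\mu)\ge c\,\eps^\theta$ for all small $\eps$. So $\min(\theta,\gamma(1-\alpha))$ is the optimal exponent for the class $\sE_{\alpha,\theta}$.
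\end{enumerate}
\end{mainthm}

For the two standard examples the constant has a closed form.

\begin{coro}\label{cor:const}
In part (3), suppose that $m=0$ and that $\cN=\{p\}$, where the left side of $p$ is repelling. Put $a=a_p^+$ and $k=2+\alpha$. Then
$$d_{tv}(\mu_\eps,\mu)\sim\frac{s_p^+}{a}\Big(\frac{\sigma^2\eps^2}{2a}\Big)^{\frac{1-\alpha}{2+\alpha}}\,k^{\frac3k-2}\,\Gamma\Big(\frac1k\Big)\Gamma\Big(\frac2k\Big)\frac{\sin^2(\pi/k)}{\sin(2\pi/k)\,|\sin(3\pi/k)|}.$$
\end{coro}

The same analysis covers the case where $h$ is not integrable.

\begin{theorem}\label{thm:infinite}
Let $f\in\sE_{\alpha,\theta}$ with $\alpha\ge1$. Then part (1) of the Main Theorem holds. Put
$$w_p=\int_{X_p}H_p,\quad z_\eps=\delta^{1-\alpha}\quad\text{if }\alpha>1;\qquad w_p=\sum_{\text{neutral sides}}\frac{s_p^\pm}{a_p^\pm},\quad z_\eps=\log\frac1\delta\quad\text{if }\alpha=1 .$$
Then $0<w_p<\infty$. With $w=\sum_pw_p$, as $\eps\to0$,
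$$\mu_\eps\to\sum_{p\in\cN}\frac{w_p}w\,\Delta_p\ \text{ weak star},\qquad w\,z_\eps\frac{d\mu_\eps}{dx}\to h\ \text{ in }L^1_{loc}(\T\setminus\cN).$$
\end{theorem}

\begin{rema}
Suppose that $\alpha>1$ and that all left sides are repelling. Rescaling $v$ in \eqref{eq:H0} and \eqref{eq:H1} shows that $w_p$ is proportional to $s_p^+(a_p^+)^{-3/(2+\alpha)}$ for centred noise, and to $s_p^+(a_p^+)^{-2/(1+\alpha)}$ for biased noise. So the zero-noise limit exists, but in general it depends on the noise.
\end{rema}

\begin{rema}
When $\theta\le\gamma(1-\alpha)$, parts (2) and (4) differ by a factor $\log(1/\eps)$. We do not know the correct power of the logarithm in that range.
\end{rema}

Ara\'ujo and Tahzibi \cite{AT} proved weak stochastic stability of the Pomeau--Manneville map for $\alpha\ge1$. For $\alpha<1$, Shen and van Strien \cite{SvS} proved that $d_{tv}(\mu_\eps,\mu)\to0$ for $\xi$ uniform on $[-1,1]$, and remarked that their proof extends to other non-degenerate noises. Their argument rests on compactness and gives no rate, and we know of no later one. Zero-noise rates for uniformly expanding maps are given in \cite{GM}. Galatolo \cite{G} proved H\"older stability of intermittent maps under deterministic perturbations which keep the neutral fixed point. Additive noise does not keep it. Our theorem includes the deterministic perturbations $f\pm\eps$, since $\xi$ may be constant. For several neutral points and $\alpha\ge1$, Coates, Melbourne and Talebi \cite{CMT} identify the limit of the push-forwards of Lebesgue measure. Theorem~\ref{thm:infinite} answers the corresponding question for small noise.

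Lin \cite{Lin} studied the rate numerically, with uniform noise. He gave $1-\alpha$ as an upper bound for the exponent and observed that the true exponent is smaller. His fits over ranges with $\eps\ge10^{-4}$ give $0.53$, $0.31$, $0.17$ for $\alpha=0.3$, $0.5$, $0.7$, while our limiting exponents are $0.61$, $0.40$, $0.22$. The small parameter $\eps/\delta=\eps^{\alpha/(2+\alpha)}$ of our analysis tends to zero very slowly, which may explain the difference. Approximating a noisy laminar phase by a diffusion, and the resulting scale $\delta$, are old heuristics in the physics literature \cite{ETW,HHS}.

\section{Outline of the proof and preliminary definitions}

We split the transfer operator into a part which keeps mass near $\cN$ and a part which reinjects it. Summing over the first part gives an induced operator, a smoothed version of the jump transformation used in \cite{T}. We show that this operator mixes uniformly in $\eps$, and that its fixed point moves too little to affect the leading term. What remains is a local problem, which we solve by comparing random and deterministic \emph{backward} orbits. As in \cite{SvS}, the inequality in (E1) ensures that densities only jump upwards, so that one-sided regularity is enough.

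\subsection{Splitting the transfer operator}
Write $Df(x)=Df(x^+)$ and $\rho(x)=d(x,\cN)$. Let
$$\cL\phi(y)=\sum_{f(x)=y}\frac{\phi(x)}{Df(x)},\qquad K\phi(y)=\E\,\phi(y-t).$$
Stationary densities are the fixed points of $\cL_\eps=K\cL$.

Fix a small $r_0>0$, so that the intervals $I_p=B_{r_0}(p)$, $p\in\cN$, are disjoint and meet $P$ only in $p$. Let $g\colon I_p\to I_p$ be the branch of $f^{-1}$ fixing $p$. It is increasing and $1$-Lipschitz. Elsewhere put $g(x)=x$. Choose $r>0$ with $f(B_{2r}(p))\subset B_{r_0/4}(p)$ for all $p\in\cN$. Let $\chi$ equal $1$ on $\{\rho\le r\}$, equal $0$ on $\{\rho\ge2r\}$, and be affine in between. Define
$$\cA\phi=\cL(\chi\phi),\qquad\cB\phi=\cL((1-\chi)\phi),\qquad\cA_\eps=K\cA,\qquad\cB_\eps=K\cB,$$
$$U_\eps=\sum_{n\ge0}\cA_\eps^n,\qquad T_\eps=\cB_\eps U_\eps .$$
We allow $\eps=0$ here, in which case $K$ is the identity. We have $\cA\phi=\omega\cdot\phi\circ g$, where $\omega=Dg\cdot\chi\circ g$ vanishes outside $B_{r_0/4}(\cN)$. Moreover
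\begin{equation}\label{eq:omega}
0\le\omega\le1,\qquad1-\omega\ge c\rho^\alpha,\qquad1-\omega\ge c\ \text{ on repelling sides}.
\end{equation}

For $\phi\in L^1$ we have $\|\cA_\eps^n\phi\|_1\to0$. For $\eps=0$ this holds because every orbit which misses $\cN$ leaves $B_{2r}(\cN)$ infinitely often. For small $\eps>0$ it follows from Lemma~\ref{lem:life} below. Since $\int\cB_\eps\phi=\int\phi-\int\cA_\eps\phi$, the positive operator $T_\eps$ preserves integrals. Also
\begin{equation}\label{eq:resolvent}
T_\eps(\phi-\cA_\eps\phi)=\cB_\eps\phi\qquad(\phi\in L^1).
\end{equation}

\begin{lemma}\label{lem:cover}
For each $\eta>0$ there are $n$ and $c>0$ such that $\sum_{j=1}^nT_\eps^j1_J\ge c$ for every $\eps\ge0$ and every interval $J$ of length $\eta$.
\end{lemma}
\begin{proof}
A lift of $f$ adds at least a fixed positive amount to the length of any interval of length $\ge\eta$. So there is $n$ such that every composition of $n-1$ translates of $f$ maps $J$ onto $\T$, and hence $\cL_\eps^{n-1}1_J\ge(\sup Df)^{-n}$. Each point has at least two preimages and $\chi$ is positive at no more than one of them, so $\cB_\eps1\ge c$. Finally, expanding into words gives $\cB_\eps(\cA_\eps+\cB_\eps)^{n-1}\le\sum_{j=1}^nT_\eps^j$.
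\end{proof}

\subsection{Distortion}
Let $x,x'$ lie on the same side of $p$ in $I_p$, with $|x-x'|\le|x-p|/2$. By (E2) and (E3),
\begin{equation}\label{eq:dist}
|\log Dg(x)-\log Dg(x')|\le\begin{cases}C|x-p|^{\alpha-\theta}|x-x'|^\theta&\text{on a neutral side},\\ C|x-x'|^\theta&\text{on a repelling side}.\end{cases}
\end{equation}
For $y\in I_p\setminus\{p\}$ write $y_n=|g^n(y)-p|$ and $D_n=Dg^n(y)$. Note that $y_{n+1}\asymp y_n$.

\begin{lemma}\label{lem:side}
On a repelling side, $y_{n+1}/y_n$ is bounded away from $1$ and $D_n\asymp y_n/y_0$. On a neutral side,
$$y_n^{-\alpha}\asymp y_0^{-\alpha}+n,\qquad D_n=e^{O(y_0^{\alpha\theta})}\frac{y_n-y_{n+1}}{y_0-y_1}\asymp\Big(\frac{y_n}{y_0}\Big)^{1+\alpha},$$
and $\sum_{n=i}^jy_n^{\alpha+\beta}\asymp\int_{y_{j+1}}^{y_i}x^{\beta-1}dx$ for each fixed $\beta\in\R$.
\end{lemma}
\begin{proof}
On a repelling side $g$ is a uniform contraction with H\"older derivative, so its iterates have bounded distortion. On a neutral side $y_n-y_{n+1}\asymp y_n^{1+\alpha}$, which gives the first and last assertions. By \eqref{eq:dist}, the oscillation of $\log Dg^n$ between $y$ and $g(y)$ is at most $C\sum_jy_j^{\alpha+\alpha\theta}\le Cy_0^{\alpha\theta}$.
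\end{proof}

Put $\theta_0=\min(\alpha,\theta)$, and for a function $\phi$ on $\T$, viewed as a periodic function, let
$$[\phi]_\beta=\sup_{x<y}\frac{(\phi(x)-\phi(y))^+}{(y-x)^\beta}.$$
The function $1/Df$ is $\theta_0$-H\"older on each component of $\T\setminus P$ and only jumps upwards. Hence $[\chi/Df]_{\theta_0}$, $[(1-\chi)/Df]_{\theta_0}$ and $[\omega]_{\theta_0}$ are finite.

\subsection{The unperturbed density}

\begin{prop}\label{prop:det}
$T_0$ has a fixed point $s\asymp1$ which is $\theta$-H\"older on each component of $\T\setminus P$ and satisfies $[s]_\theta<\infty$. The function $h=U_0s$ satisfies $\cB h=s$ and $\cL h=h$. It is bounded away from the neutral sides, and on those sides $h(x)\sim s(p^\pm)/(a_p^\pm|x-p|^\alpha)$.
\end{prop}
\begin{proof}
Choose $r'>0$ with $f(B_{r'}(\cN))\subset B_r(\cN)$. Let $J_0\subset\{\rho>r\}\setminus P$ be an interval of length at most $r'/4$, and let $J_1,J_2,\dots$ be successive pull-backs of it. They avoid $P$, and their lengths decrease. Call $n$ \emph{deep} if $J_n\subset B_{r'}(\cN)$.

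If $n\ge1$ is not deep, then $|J_n|/|J_{n-1}|$ is bounded away from $1$, and $\log Df$ oscillates by at most $C|J_n|^\theta$ on $J_n$. A run of deep indices following a non-deep index $j$ consists of intervals $g^i(J_j)$. By (E2), (E3) and Lemma~\ref{lem:side}, $\log Df$ oscillates on $g^i(J_j)$ by at most $Ci^{-1-\theta}|J_j|^\theta$. So the total oscillation along all the $J_n$ is at most $C|J_0|^\theta$. It follows that the functions $\log\cL^n1$ are uniformly $\theta$-H\"older on each component of $\{\rho>r\}\setminus P$.

Let $\phi_k=\sum_{n<k}\cL^n1$ and $N_k=\int(1-\chi)\phi_k=\int\sum_{n<k}(1-\chi)\circ f^n$. Then $N_k\to\infty$, and by the last paragraph $\phi_k/N_k$ is uniformly bounded on $\{\rho>r\}$. Thus the functions $\psi_k=\cB\phi_k/N_k$ have integral $1$ and are uniformly bounded and uniformly $\theta$-H\"older on the components of $\T\setminus P$. They are right continuous and only jump upwards. A subsequence converges uniformly to a function $s$ with the same properties, so $[s]_\theta<\infty$.

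Since $\phi_k-\cA\phi_k=\cB\phi_k+1-\cL^k1$, equation \eqref{eq:resolvent} gives $\|\psi_k-T_0\psi_k\|_1\le2/N_k$. Hence $T_0s=s$, and Lemma~\ref{lem:cover} shows that $s\ge c$. Now $\cB h=T_0s=s$ and $h=\cA h+s$, so $\cL h=h$. Near $p$ we have $h(y)=\sum_nD_ns(g^ny)$. By Lemma~\ref{lem:side} this is bounded on a repelling side, and asymptotic to $s(p^\pm)y_0/(y_0-y_1)$ on a neutral side.
\end{proof}

In particular $s_p^\pm=s(p^\pm)$. If $\alpha<1$ we rescale $s$ so that $\int h=1$.

\subsection{The key estimate}
Put
$$u=U_\eps s,\qquad V=U_\eps1\asymp u,\qquad L=\log(1/\eps),\qquad q=\theta/\gamma .$$
Thus $\delta^q=\eps^\theta$. The function $u$ is the density the noisy system would have if its reinjection were unperturbed.

\begin{theorem}\label{thm:key}
The following hold for small $\eps>0$, with $y_0=\rho(y)$.
\begin{enumerate}
\item If $y$ is on a neutral side and $\delta\le y_0\le r_0/2$, then
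$$|u(y)-h(y)|\le Cy_0^{-1-\alpha}\Big(\delta+\int_\delta^{y_0}(\delta/x)^q\,dx\Big).$$
\item If $y$ is on a repelling side and $\eps\le y_0\le r_0/2$, then
$$|u(y)-h(y)|\le C(\eps/y_0)^\theta+C\delta L^2/y_0 .$$
\item If $y_0>r_0/2$, then $|u(y)-h(y)|\le C\delta^2$.
\item For each $r'>0$ there is $C$ such that $\sum_{n\ge k}\cA_\eps^n1\le C(1+k)^{-1/(4\alpha)}$ on $\{\rho\ge r'\}$, for all $k\ge0$ and all small $\eps\ge0$.
\end{enumerate}
\end{theorem}

\subsection{Organisation of the paper}
Theorem~\ref{thm:key} is proved in Section~\ref{sec:passage}. Section~\ref{sec:profile} identifies the shape of $u$ at scale $\delta$, and Section~\ref{sec:induced} treats the operator $T_\eps$. The results of the introduction are deduced in Section~\ref{sec:final}.

\subsection{Notation}
The positive constants $c,C$ may change from line to line. They may depend on $f$ and on the law of $\xi$, but not on $\eps$, which is always assumed small. We write $A\asymp A'$ if $c\le A/A'\le C$. For $\psi\in C_c^\infty(\R)$ we let $\psi_p$ be the function on $\T$ which equals $\psi((x-p)/\delta)$ on $I_p$ and vanishes elsewhere.

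\section{Estimates for one passage near a neutral point}\label{sec:passage}

Given $Y_0=y$, define the random backward orbit and its weight by
$$Z_n=Y_n-t_n,\qquad Y_{n+1}=g(Z_n),\qquad\Omega_n=\prod_{j<n}\omega(Z_j).$$
Then $\cA_\eps^n\phi(y)=\E\,\Omega_n\phi(Y_n)$. By the Markov property, for $\phi\ge0$ and any bounded stopping time $N$,
\begin{equation}\label{eq:stop}
U_\eps\phi(y)=\E\Big[\sum_{n<N}\Omega_n\phi(Y_n)+\Omega_N\,U_\eps\phi(Y_N)\Big].
\end{equation}

Let $\cD\psi=\frac{\sigma^2}2\psi''$ if $m=0$, and $\cD\psi=-m\psi'$ if $m\ne0$. In the first case $(\eps/\delta)^2=\delta^\alpha$, and in the second $\eps/\delta=\delta^\alpha$. So Taylor's formula gives, for $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:taylor}
K\psi_p-\psi_p=\delta^\alpha(\cD\psi)_p+R,\qquad\|R\|_\infty=o(\delta^\alpha),\quad\|R\|_1=o(\delta^{1+\alpha}).
\end{equation}
Indeed, $\|R\|_\infty$ and $\|R\|_1/\delta$ are at most $C\,\E\min(|t/\delta|^2,|t/\delta|^3)$ if $m=0$, and at most $C\delta^{2\alpha}$ if $m\ne0$. The same holds for the adjoints $K^*$ and $\cD^*$.

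\subsection{The lifetime of a backward orbit}

\begin{lemma}\label{lem:life}
We have $\cA_\eps^n1\le Ce^{-cn\delta^\alpha}$, and hence $V\le C\delta^{-\alpha}$.
\end{lemma}
\begin{proof}
Choose $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$ and $\cD\psi\le-2c_0<0$ on $[-1,1]$. Let $W=M+\sum_p\psi_p$, where $M$ is a large constant. There is $C_1$, independent of $M$, such that
$$|W(g(z))-W(z)|\le C_1(1-\omega(z)).$$
On a neutral side this follows from \eqref{eq:omega}, because $|W'|\le C/\rho$, $|g(z)-z|\le C\rho(z)^{1+\alpha}$ and $\rho(g(z))\asymp\rho(z)$. Elsewhere the left side is at most $1$, while $1-\omega\ge c$.

Therefore $\cA W\le W-(M-C_1)(1-\omega)$. By \eqref{eq:taylor}, $KW-W\le-c_0\delta^\alpha$ on $\{\rho\le\delta\}$, and $KW-W\le C\delta^\alpha$ everywhere. On $\{\rho\ge\delta\}$ we have $K(1-\omega)\ge c\delta^\alpha$, by \eqref{eq:omega} and since $\PP(|t|\le\delta/2)\ge1/2$. So for $M$ large,
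$$\cA_\eps W\le W-c_0\delta^\alpha\le(1-c\delta^\alpha)W .$$
As $W\asymp1$, the lemma follows.
\end{proof}

A repelling side acts as an absorbing boundary. To show this we use a classical estimate (\cite{Ko}; see also \cite[Lemma 3.3]{PP}). Let $\tau$ be the first time $n\ge1$ at which a random walk with steps distributed as $\xi$, started at $0$, exceeds $x\ge0$. If $m=0$, then
\begin{equation}\label{eq:walk}
\PP(\tau>n)\le C(1+x)n^{-1/2}.
\end{equation}
If $m>0$, then $\E\tau\le C(1+x)$, by Wald's identity applied to the steps truncated from above.

\begin{lemma}\label{lem:absorb}
If the left side of $p$ is repelling and $m\ge0$, then
$$V(z)\le C\delta^{-1-\alpha}(\eps+d(z,p))\quad\text{for all }z\in\T .$$
\end{lemma}
\begin{proof}
Take $p=0$. By Lemma~\ref{lem:life} we may assume $|z|\le r_0/2$. Let $n_0=\lceil\delta^{-\alpha}\rceil$, and let $\tau$ be the first $n\ge1$ with $t_0+\dots+t_{n-1}>z^+$. In both cases $m=0$ and $m>0$, the estimates above give
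$$\E\min(\tau,n_0)\le C\Lambda(z),\qquad\text{where }\Lambda(z)=\delta^{-1-\alpha}(\eps+z^+).$$
Start the backward orbit at $z$, and let $N$ be the first $n\ge1$ at which one of the following occurs:
$$\text{(a) }|t_{n-1}|>r_0/2;\qquad\text{(b) }\Omega_n=0;\qquad\text{(c) }Z_{n-1}<0;\qquad\text{(d) }n=n_0 .$$
Before time $N$ the orbit stays in $I_p$ and $0\le Y_{j+1}\le Z_j$. Hence $N\le\min(\tau,n_0)$, and $\E N\le C\Lambda(z)$.

We estimate $\E\,\Omega_NV(Y_N)$. The probability of stopping by (a) is at most $C\eps^2\,\E N$, and that of stopping by (d) is at most $\E N/n_0$. By Lemma~\ref{lem:life}, these cases contribute at most $C\Lambda(z)$. Case (b) contributes nothing. In the remaining case $Y_N\in[-2r,0]$ and $\Omega_N\le\lambda$, where $\lambda<1$ is the supremum of $Dg$ on the left side. With $M=\sup_{[-2r,0]}V<\infty$, formula \eqref{eq:stop} gives
$$V(z)\le C\Lambda(z)+\lambda M .$$
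Taking the supremum over $z\in[-2r,0]$ gives $M\le C\Lambda(0)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}
If $y_0>r_0/2$, then $h(y)=s(y)$, and
\begin{equation}\label{eq:far}
\cA_\eps V(y)\le\PP(|t|>r_0/4)\,\|V\|_\infty\le C\eps^2\delta^{-\alpha}\le C\delta^2 .
\end{equation}
Since $u=s+\cA_\eps u$, this proves (3).

Now let $y$ be as in (1) or (2). Put $\Sigma_n=\max_{k\le n}|t_0+\dots+t_{k-1}|$. We have $\|\Sigma_n\|_2\le C\eps n$, and if $m=0$ then Doob's inequality gives $\|\Sigma_n\|_2\le C\eps\sqrt n$. Let $n_1$ be the first $n$ with $y_n<\delta$ in case (1), and the first $n$ with $y_n<\eps$ in case (2). Define the stopping time
$$N=\min\big(n_1,\ \inf\{n\ge1:4\Sigma_n>y_n\}\big).$$

{\bf Claim.} For $1\le n<N$,
$$|Y_n-g^n(y)|\le|Z_{n-1}-g^{n-1}(y)|\le2\Sigma_n\le y_n/2 .$$

We argue by induction. If $Z_0,\dots,Z_{n-2}$ lie in $I_p$, then $Y_{j+1}-g^{j+1}(y)=c_j(Z_j-g^j(y))$ with $c_j\in[0,1]$, for $j\le n-2$. Hence
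$$Z_{n-1}-g^{n-1}(y)=-\sum_{j<n}c_j\cdots c_{n-2}\,t_j .$$
The coefficients increase with $j$, and the last one is $1$. Summation by parts bounds the sum by $\max_j|t_j+\dots+t_{n-1}|\le2\Sigma_n$. In particular $Z_{n-1}\in I_p$, and the claim follows because $g$ is $1$-Lipschitz there.

\smallskip
By the claim, \eqref{eq:dist} and Lemma~\ref{lem:side}, on either type of side and for $n<N$,
$$\Big|\log\prod_{j<n}Dg(Z_j)-\log D_n\Big|\le C(\Sigma_n/y_n)^\theta\le C .$$
The factors $\chi(Y_j)$ and $\chi(g^jy)$ differ by at most $C\Sigma_j$, and both equal $1$ except for boundedly many $j$. Also $s$ is $\theta$-H\"older on each side. Therefore
$$|\Omega_ns(Y_n)-\cA^ns(y)|\le CD_n(\Sigma_n/y_n)^\theta\quad(n<N),\qquad\Omega_n\le CD_n\quad(n\le N),$$
where for $n=N$ we used $\Omega_N\le\Omega_{N-1}$ and $D_{N-1}\asymp D_N$. For $N\le n<n_1$ we have $4\Sigma_n>y_n$, so $\cA^ns(y)\le CD_n(\Sigma_n/y_n)^\theta$. Now \eqref{eq:stop} gives
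\begin{equation}\label{eq:three}
|u(y)-h(y)|\le C\sum_{n<n_1}D_n\,\E(\Sigma_n/y_n)^\theta+C\sum_{n\ge n_1}D_n+CE,
\end{equation}
where $E=\E\,\Omega_NV(Y_N)\le C\,\E\,D_NV(Y_N)$.

\emph{Neutral side.} Since $n\le Cy_n^{-\alpha}$, we have $\|\Sigma_n/y_n\|_2\le C(\delta/y_n)^{1/\gamma}$. By Lemma~\ref{lem:side}, the two sums in \eqref{eq:three} obey the bound in (1). Suppose $y_N\ge x\ge\delta$, and let $n$ be the last index with $y_n\ge x$. Then $N\le n<n_1$, so $4\Sigma_n>y_n$. By Chebyshev's inequality, $\PP(y_N\ge x)\le C(\delta/x)^{2/\gamma}$. As $2/\gamma>1+\alpha$, we get $\E\,y_N^{1+\alpha}\le C\delta^{1+\alpha}$. With Lemma~\ref{lem:life} this yields $E\le C\delta y_0^{-1-\alpha}$, which proves (1).

\emph{Repelling side.} Here $n_1\le CL$. The first sum in \eqref{eq:three} is at most
$$C(\eps/y_0)^\theta\sum_{n<n_1}n^\theta(y_n/y_0)^{1-\theta}.$$
This is at most $C(\eps/y_0)^\theta$ if $\theta<1$, and at most $C\eps L^2/y_0$ if $\theta=1$. The second sum is at most $C\eps/y_0$. Next, $y_N\le\eps+4\Sigma_{n_1}$. Together with the claim for $n=N-1$, this gives $d(Y_N,p)\le C(\eps+\Sigma_{n_1})$. We also have
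$$V(z)\le C\delta\eps^{-2}(\eps+d(z,p)),$$
by Lemma~\ref{lem:absorb} if $m=0$ and by Lemma~\ref{lem:life} if $m\ne0$. Thus
$$E\le Cy_0^{-1}\delta\eps^{-2}\,\E(\eps+\Sigma_{n_1})^2\le C\delta L^2/y_0,$$
which proves (2).

\emph{The tail.} For $\eps=0$, (4) follows from Lemma~\ref{lem:side}. Let $\eps>0$ and $r'\le y_0\le r_0/2$. The bounds on $\Omega_n$ and $E$ give
$$\sum_{n\ge k}\cA_\eps^n1(y)\le C\sum_{n\ge k}D_n+E\le C(1+k)^{-1/\alpha}+C\delta L^2 .$$
By \eqref{eq:far}, the final bound also holds for $y_0>r_0/2$. This proves (4) for $k\le\delta^{-2\alpha}$. For larger $k$, Lemma~\ref{lem:life} bounds the sum by $C\delta^{-\alpha}e^{-ck\delta^\alpha}\le C\sqrt k\,e^{-c\sqrt k}$. \qed

\section{The profile at a neutral point}\label{sec:profile}

\begin{prop}\label{prop:profile}
For each $p\in\cN$, the functions $H^\eps(v)=\delta^\alpha u(p+\delta v)$ converge to $H_p$ pointwise on $X_p$.
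\end{prop}
\begin{proof}
{\bf Step 1: weak convergence.} By Lemma~\ref{lem:life} the functions $H^\eps$ are uniformly bounded. Let $H$ be a weak star limit in $L^\infty(X_p)$ along a sequence $\eps\to0$, and let $\varphi\in C_c^\infty(X_p)$. By (E2),
$$\chi\cdot\varphi_p\circ f-\varphi_p=\delta^\alpha\big((b\varphi')_p+o(1)\big)$$
uniformly, and this function is supported within $O(\delta)$ of $p$. Since $\int\cA u\cdot\varphi_p=\int u\chi\cdot\varphi_p\circ f$, the functions $\delta^\alpha\cA u(p+\delta v)$ also converge weakly to $H$. Integrating $u=K\cA u+s$ against $\varphi_p$ gives
$$\int u\,(\chi\cdot\varphi_p\circ f-\varphi_p)+\int\cA u\,(K^*\varphi_p-\varphi_p)+\int s\varphi_p=0 .$$
Divide by $\delta$ and use \eqref{eq:taylor}. In the limit, $\cD H-(bH)'+S'=0$ on $X_p$ in the sense of distributions. If $X_p=(0,\infty)$ and $m\ge0$, then also $0\le H(v)\le Cv$, by Lemma~\ref{lem:absorb}.

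Suppose $m=0$. Then $\frac{\sigma^2}2H'-bH+S$ is a constant, and boundedness at $+\infty$ forces the formula for $H$ in \eqref{eq:H0}, with that constant in place of $c_p$. Boundedness at $-\infty$, or the condition $H(0^+)=0$, shows that the constant is $c_p$. Suppose $m\ne0$. Then $S-(b+m)H$ is a constant. Boundedness of $H$ at the zero of $b+m$, or $H(0^+)=0$ if there is no zero, gives \eqref{eq:H1}. Thus $H^\eps\to H_p$ weakly, and $H_p$ is continuous on $X_p$.

{\bf Step 2: one-sided equicontinuity.} Let $0<\eta\le1$ and $0\le y-x\le\eta\delta$. We have
\begin{equation}\label{eq:omegadiff}
\omega(x)-\omega(y)\le C\eta^{\theta_0}\big(1-\omega(x)+\delta^\alpha\big).
\end{equation}
Indeed, if $x$ and $y$ lie on one neutral side within $B_r(\cN)$, then (E2) bounds the left side by $C(\rho(x)+\delta)^{\alpha-\theta_0}(\eta\delta)^{\theta_0}$, and we apply \eqref{eq:omega}. If $[x,y]$ meets $\cN$, the left side is at most $1-\omega(y)\le C(\eta\delta)^\alpha$. In all other cases $1-\omega(x)\ge c$, and we use $[\omega]_{\theta_0}<\infty$.

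Run backward orbits $Y_n$ from $x$ and $Y_n'$ from $y$ with the same noise. While the weight $\Omega_n$ of the first is non-zero, we have $0\le Y_n'-Y_n\le\eta\delta$. Iterate the identity
\begin{multline*}
u(x)-u(y)=s(x)-s(y)\\+\E\big[\omega(Z_0)(u(Y_1)-u(Y_1'))+(\omega(Z_0)-\omega(Z_0'))u(Y_1')\big].
\end{multline*}
Using $[s]_\theta<\infty$, \eqref{eq:omegadiff} and Lemma~\ref{lem:life}, we obtain
$$u(x)-u(y)\le C\,\E\sum_n\Omega_n\Big(\delta^\theta+\delta^{-\alpha}\eta^{\theta_0}\big(1-\omega(Z_n)+\delta^\alpha\big)\Big)\le C\delta^{-\alpha}(\delta^\theta+\eta^{\theta_0}),$$
because $\sum_n\Omega_n(1-\omega(Z_n))\le1$ and $\E\sum_n\Omega_n\le C\delta^{-\alpha}$.

Hence, up to an error $C(\delta^\theta+\eta^{\theta_0})$, the value $H^\eps(v)$ lies between the averages of $H^\eps$ over $[v-\eta,v]$ and over $[v,v+\eta]$. Let $\eps\to0$ and then $\eta\to0$, and apply Step 1.
\end{proof}

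\section{The induced operator}\label{sec:induced}

In this section $\eps\ge0$ is small and $T=T_\eps$. We put $\beta=\theta_0/(2+16\alpha)$ and $[\phi]=[\phi]_\beta$. For $\phi\ge0$ and $0<\eta\le1$,
\begin{equation}\label{eq:sup}
\phi(x)\le\frac1\eta\int_x^{x+\eta}\phi+[\phi]\eta^\beta .
\end{equation}
By Theorem~\ref{thm:key}(4), $T1\le C$.

\begin{lemma}\label{lem:LY}
There are $\lambda<1$ and constants $C_k$, independent of $\eps$, such that for all bounded $\phi\ge0$ and all $k\ge1$,
$$[T^k\phi]\le\lambda^k\|T^k1\|_\infty[\phi]+C_k\|\phi\|_\infty .$$
\end{lemma}
\begin{proof}
Suppose $\psi\ge0$ and $\phi(x)-\phi(y)\le\psi(x)(y-x)^\beta$ whenever $x<y$. By induction it suffices to show that the same holds for $T\phi$, with $\lambda T\psi+C\|\phi\|_\infty$ in place of $\psi$. We may assume $y-x<1$. Working with lifts, write
$$T\phi(x)=\E\sum_{n\ge0}\sum_iw_{n,i}(x)\,\phi(G_{n,i}(x)).$$
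Here $G_{n,i}$ runs over the inverse branches of a random composition of $n+1$ translates of $f$. If $x^1,\dots,x^{n+1}$ are the successive preimages of $x$ along the branch, then
$$w_{n,i}(x)=\frac{1-\chi}{Df}(x^1)\prod_{j=2}^{n+1}\frac\chi{Df}(x^j).$$
All branches are increasing and $1$-Lipschitz. If $w_{n,i}(x)\ne0$ then $\rho(x^1)>r$, so a definite proportion of $[x^1,y^1]$ lies in $\{\rho\ge r/2\}$. Hence $(G_{n,i}(y)-G_{n,i}(x))^\beta\le\lambda(y-x)^\beta$ for a fixed $\lambda<1$, and
$$T\phi(x)-T\phi(y)\le\lambda T\psi(x)(y-x)^\beta+\|\phi\|_\infty\,\E\sum_{n,i}(w_{n,i}(x)-w_{n,i}(y))^+ .$$
The $n+1$ factors of $w_{n,i}$ take values in $[0,1]$ and have bounded seminorm $[\,\cdot\,]_{\theta_0}$, so $[w_{n,i}]_{\theta_0}\le C(n+1)$. For each $n$, at most $\deg f$ of the numbers $w_{n,i}(x)$ are non-zero. Use these facts for $n<j$, and Theorem~\ref{thm:key}(4) for $n\ge j$. The last expectation is then at most $Cj^2(y-x)^{\theta_0}+Cj^{-1/(4\alpha)}$. The choice $j=\lceil(y-x)^{-\theta_0/4}\rceil$ makes this at most $C(y-x)^\beta$.
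\end{proof}

Next we estimate $e=Ts-s$. It vanishes for $\eps=0$. For $\eps>0$ put $\eta_\eps=\eps^\theta+\delta L^2$. Since $\cB h=s$,
$$e=K\cB(u-h)+(Ks-s).$$
By Theorem~\ref{thm:key}, $|u-h|\le C\eta_\eps$ on $\{\rho\ge r\}$. Also $|Ks-s|(y)\le C\eps^\theta+C\,\PP(|t|\ge d(y,P))$. Therefore
\begin{equation}\label{eq:e}
|e|\le C\eta_\eps+\zeta_0,\qquad\zeta_0\ge0,\quad\|\zeta_0\|_1\le C\eps .
\end{equation}

\begin{prop}\label{prop:induced}
The fixed points of $T$ in $L^1$ are the multiples of a function $s_\eps\asymp1$ with $\int s_\eps=\int s$. For $\eps>0$,
$$|s_\eps-s|\le C\eta_\eps L+\zeta,\qquad\text{where }0\le\zeta\le C,\quad\|\zeta\|_1\le C\eps L .$$
\end{prop}
\begin{proof}
The proof combines a coupling argument in the style of \cite{KKM} with the perturbation argument of Keller \cite{Ke}.

{\bf Step 1: uniform regularity.} We have $1\le Cs$ and $\|T^ks-s\|_1\le k\|e\|_1$. By \eqref{eq:sup} and Lemma~\ref{lem:LY},
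$$T^k1\le C\|s\|_\infty+Ck\|e\|_1/\eta+C_k\eta^\beta .$$
Since $\|e\|_1\to0$ as $\eps\to0$, there is $C_0$ such that, for each $k$, we have $T^k1\le C_0$ once $\eps$ is small enough. Fix $k$ with $C_0\lambda^k\le1/4$. Lemma~\ref{lem:LY} and \eqref{eq:sup}, with $C_k\eta^\beta\le1/4$, give $[T^k\phi]\le\frac12[\phi]+C\|\phi\|_1$. Iterating, for all $n\ge0$ and $\phi\ge0$,
$$[T^n\phi]\le C2^{-n/k}[\phi]+C\|\phi\|_1,\qquad T^n1\le C .$$

{\bf Step 2: uniform mixing.} Let $Q=\frac1l\sum_{n=1}^lT^n$. By Step 1, $[Q\phi]\le C_1[\phi]/l+C_1\|\phi\|_1$, with $C_1$ independent of $l$. Choose $M\ge4C_1$ so large that $s/\int s$ belongs to
$$\cC=\Big\{\phi\ge0:\ \int\phi=1,\ [\phi]\le M\Big\}.$$
Each $\phi\in\cC$ is at most $1+M$ everywhere, and at least $1/2$ on some interval of length $(2M)^{-1/\beta}$. By Lemma~\ref{lem:cover} we can fix $l\ge2C_1$ and $c_1\in(0,1/4]$ such that $Q\phi\ge c_1$ for all $\phi\in\cC$. As $[Q\phi]\le3M/4$, we can write
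$$Q\phi=c_1+(1-c_1)\phi_1\quad\text{with }\phi_1\in\cC .$$
Thus $Q\cC\subset\cC$, and $\|Q^n\phi-Q^n\psi\|_\infty\le(1+M)(1-c_1)^n$ for $\phi,\psi\in\cC$. So $Q^n\phi$ converges uniformly, at this rate, to a function $\phi_*\in\cC$ which does not depend on $\phi\in\cC$, and $\phi_*\ge c_1$.

The span of $\cC$ contains all Lipschitz functions, so $Q^n\phi\to\phi_*\int\phi$ in $L^1$ for every $\phi\in L^1$. In particular $T\phi_*=Q^nT\phi_*\to\phi_*$. So $\phi_*$ is fixed by $T$, and every fixed point of $T$ is a multiple of it. Put $s_\eps=\phi_*\int s$.

{\bf Step 3: comparison.} Take $n\asymp L$ with $\|Q^ns-s_\eps\|_\infty\le\eps$. The function $Q^ns-s$ is a convex combination of the functions $T^js-s=\sum_{i<j}T^ie$ with $j\le nl$. By \eqref{eq:e} and Step 1,
$$|s_\eps-s|\le\eps+\sum_{i<nl}T^i|e|\le C\eta_\eps L+\sum_{i<nl}T^i\zeta_0 .$$
The last sum has integral at most $C\eps L$. Since $|s_\eps-s|\le C$, we may truncate it at a constant.
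\end{proof}

\section{The zero-noise limit}\label{sec:final}

\subsection{The stationary measure}\label{ss:stat}
Here $\alpha>0$ is arbitrary. Let $h_\eps=U_\eps s_\eps$. Then $\cL_\eps h_\eps=\cA_\eps h_\eps+T_\eps s_\eps=h_\eps$, and by Lemma~\ref{lem:life},
\begin{equation}\label{eq:bounds}
c\le h_\eps\le C\delta^{-\alpha}.
\end{equation}
So $\mu_\eps=h_\eps\,dx/\int h_\eps$ is stationary.

Conversely, let $\phi\in L^1$ be fixed by $\cL_\eps$. Then $\phi-\cA_\eps\phi=\cB_\eps\phi$. So $\cB_\eps\phi$ is fixed by $T_\eps$, by \eqref{eq:resolvent}, and $\phi=U_\eps\cB_\eps\phi$. By Proposition~\ref{prop:induced}, $\phi$ is a multiple of $h_\eps$. For $\eps=0$ and $\alpha<1$, the same argument shows that $\mu$ is unique.

Uniqueness implies that $\mu_\eps$ is an ergodic stationary measure. The associated skew product is then ergodic \cite[Chapter I]{Ki}, and Birkhoff's theorem gives the convergence of time averages. If $\xi$ has a density, then every stationary measure is absolutely continuous. This proves part (1) of the Main Theorem, for all $\alpha>0$.

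We record three estimates. First, Proposition~\ref{prop:induced} gives $|h_\eps-u|\le C\eta_\eps LV+U_\eps\zeta$. By Lemma~\ref{lem:life}, and since $\eps/\delta\le\delta^{\alpha/2}$,
$$\|U_\eps\zeta\|_1\le\sum_n\min\big(\|\zeta\|_1,Ce^{-cn\delta^\alpha}\big)\le C\eps L^2\delta^{-\alpha}=o(\delta^{1-\alpha}).$$
Hence
\begin{equation}\label{eq:A}
\|h_\eps-u\|_1\le C\eta_\eps L\|u\|_1+o(\delta^{1-\alpha}).
\end{equation}
Second, let $F$ be the set of points with $\rho\le r_0/2$ which lie on a neutral side. Use Theorem~\ref{thm:key}(2),(3), and use Lemma~\ref{lem:life} on $\{\rho<\eps\}$. This gives
\begin{equation}\label{eq:B}
\int_{\T\setminus F}|u-h|\le C(\eps^\theta L+\delta L^3+\eps\delta^{-\alpha})\le C\eps^\theta L+o(\delta^{1-\alpha}).
\end{equation}
Third, Theorem~\ref{thm:key}(1) and Fubini's theorem give, for $R\ge1$,
\begin{equation}\label{eq:C}
\int_{F\cap\{\rho\ge R\delta\}}|u-h|\le C\delta^{1-\alpha}\Big(R^{-\alpha}+\int_1^{1/\delta}x^{-q}\max(x,R)^{-\alpha}\,dx\Big).
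\end{equation}

\subsection{Proof of the Main Theorem}
Let $\alpha<1$. Part (1) and the uniqueness of $\mu$ were proved above.

\emph{Part (2).} On $\{\rho\le\delta\}$ both $u$ and $h$ have integral at most $C\delta^{1-\alpha}$. For $R=1$, the right side of \eqref{eq:C} is at most $C\delta^{1-\alpha}$ if $q>1-\alpha$, and at most $C\delta^qL=C\eps^\theta L$ otherwise. With \eqref{eq:B} and \eqref{eq:A}, this gives $\|u\|_1\le C$ and
$$\|h_\eps-h\|_1\le C(\delta^{1-\alpha}+\eps^\theta L).$$
The upper bound follows on normalising $h_\eps$.

For the lower bound, take $J=(p,p+\eta\delta)$ with $p\in\cN$. Then $\mu(J)\ge c(\eta\delta)^{1-\alpha}$, while \eqref{eq:bounds} gives $\mu_\eps(J)\le C\eta\delta^{1-\alpha}$. For a small fixed $\eta$, the difference is at least a constant times $\delta^{1-\alpha}$.

\emph{Part (3).} Now $q>1-\alpha$. So $\eps^\theta L=o(\delta^{1-\alpha})$, and the bracket in \eqref{eq:C} tends to $0$ as $R\to\infty$, uniformly in $\eps$. By Propositions~\ref{prop:det} and~\ref{prop:profile},
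$$\delta^\alpha(u-h)(p+\delta v)\to H_p(v)-H_p^0(v)\qquad(v\in X_p\setminus\{0\}).$$
For $|v|\le R$ this convergence is dominated by $C(1+|v|^{-\alpha})$. By Fatou's lemma and \eqref{eq:C}, $H_p-H_p^0$ is integrable. Let $\Psi_\eps$ equal $\delta^{-\alpha}(H_p-H_p^0)((x-p)/\delta)$ on $F\cap I_p$ for each $p$, and $0$ outside $F$. Then \eqref{eq:A}--\eqref{eq:C} give $\|h_\eps-h-\Psi_\eps\|_1=o(\delta^{1-\alpha})$. In particular $\int h_\eps=1+\delta^{1-\alpha}\sum_p\kappa_p+o(\delta^{1-\alpha})$, and so
$$\Big\|\frac{d\mu_\eps}{dx}-h-\Psi_\eps+\delta^{1-\alpha}\Big(\sum_p\kappa_p\Big)h\Big\|_1=o(\delta^{1-\alpha}).$$
The mass of $\delta^{\alpha-1}|\Psi_\eps|$ concentrates on neighbourhoods of $\cN$ whose $\mu$-measure tends to zero. Both limits in (3) follow, since $d_{tv}$ is half the $L^1$ distance between the densities.

\emph{Part (4).} Let $f_0(x)=x+x^{1+\alpha}\bmod1$, with invariant density $h_0$. By Proposition~\ref{prop:det}, $h_0$ is Lipschitz and positive on $J=[1/2,3/4]$. The function
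$$W(x)=\sum_{n\ge3}2^{-n\theta}\sin(2\pi2^nx)$$
is $\theta$-H\"older, vanishes on $\partial J$, and has mean zero on $J$. For small $\eta>0$, the map $\Phi(x)=x+\eta\int_0^xW1_J$ is a $C^{1+\theta}$ diffeomorphism, equal to the identity outside $J$. The map $f=\Phi^{-1}\circ f_0\circ\Phi$ coincides with $f_0$ near $0$, and for small $\eta$ it belongs to $\sE_{\alpha,\theta}$. On $J$ its invariant density is $h=(h_0\circ\Phi)(1+\eta W)$.

Let $J'=[9/16,11/16]$, whose length is a period of $W$. In $L^1(J')$ we have
$$Kh-h=\eta\,(h_0\circ\Phi)(KW-W)+O(\eps).$$
Computing a Fourier coefficient gives, for $n\ge3$,
$$\int_{J'}|KW-W|\ge\tfrac1{16}\,2^{-n\theta}\,\big|\E e^{-2\pi i2^n\eps\xi}-1\big| .$$
Since $\xi$ is not almost surely zero, $|\E e^{-2\pi ix\xi}-1|\ge c$ for $x$ in some interval $[\tau,2\tau]$ with $\tau>0$. Choosing $n$ with $2^n\eps\in[\tau,2\tau]$, we obtain $\|Kh-h\|_1\ge c\eps^\theta$. Finally, as observed in \cite{Lin}, $Kh-h=(1-\cL_\eps)(d\mu_\eps/dx-h)$. Hence $\|Kh-h\|_1\le4\,d_{tv}(\mu_\eps,\mu)$. \qed

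\subsection{Proof of Corollary~\ref{cor:const}}
Rescale $v$ by $(\sigma^2/2a)^{1/k}$ and $H_p$ by a constant. This accounts for the factor $(s_p^+/a)(\sigma^2/2a)^{(1-\alpha)/k}$, and reduces us to the case $a=s_p^+=1$, $\sigma^2=2$. Then $B=v^k/k$ and $c_p=k^{1/k}\Gamma(2/k)/\Gamma(1/k)$. Put
$$F_j(v)=e^{B(v)}\int_v^\infty x^{j-1}e^{-B(x)}dx=v^j\int_1^\infty\tau^{j-1}e^{-v^k(\tau^k-1)/k}\,d\tau .$$
Then $H_p=F_2-c_pF_1$. Since $F_k=1$, we have $H_p^0=v^{2-k}F_k>F_2$. So $H_p<H_p^0$, and the limit in part (3) equals $|\kappa_p|$.

Integrate first in $v$, and then substitute $x=\tau^{-k}$. This gives
\begin{align*}
\int_0^\infty F_1&=k^{2/k-2}\,\Gamma(2/k)\,\mathrm B(1/k,1-2/k),\\
\int_0^\infty(F_2-H_p^0)&=k^{3/k-2}\,\Gamma(3/k)\int_0^1(x^{1/k-1}-x^{3/k-2})(1-x)^{-3/k}\,dx,
\end{align*}
where $\mathrm B$ is the beta function. By analytic continuation in the exponent of $1-x$, the last integral equals $\mathrm B(1/k,1-3/k)-\mathrm B(3/k-1,1-3/k)$, and the second term is zero. The reflection formula now gives
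$$\kappa_p=k^{3/k-2}\,\Gamma(1/k)\Gamma(2/k)\Big(\frac{\sin(2\pi/k)}{\sin(3\pi/k)}-\frac{\sin(\pi/k)}{\sin(2\pi/k)}\Big).$$
The identity $\sin^22x-\sin x\sin3x=\sin^2x$ finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:infinite}}
Part (1) was proved in Section~\ref{ss:stat}. By \eqref{eq:B}, $\int_{\T\setminus F}u=o(z_\eps)$.

Suppose $\alpha>1$. By Lemma~\ref{lem:life} and Theorem~\ref{thm:key}(1), $u\le C(\delta+\rho)^{-\alpha}$ on $F$. So Proposition~\ref{prop:profile} and dominated convergence give $\int_{F\cap I_p}u\sim w_pz_\eps$ with $w_p<\infty$. Also $w_p>0$, since $H_p$ is non-negative and not identically zero.

Suppose $\alpha=1$. By Lemma~\ref{lem:life} and \eqref{eq:C},
$$\int_{F\cap I_p}u=\int_{F\cap I_p\cap\{\rho\ge\delta\}}h+O(1)\sim w_pz_\eps .$$

In both cases \eqref{eq:A} gives $\|h_\eps-u\|_1=o(z_\eps)$. Hence $\int_{I_p}h_\eps\sim w_pz_\eps$ and $\int h_\eps\sim wz_\eps$.

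Fix $r'>0$. By Theorem~\ref{thm:key}, $u\to h$ uniformly on $\{\rho\ge r'\}$, and for every $k$,
$$\int_{\{\rho\ge r'\}}|h_\eps-u|\le C\eta_\eps L+k\|\zeta\|_1+C(1+k)^{-1/(4\alpha)} .$$
Letting $\eps\to0$ and then $k\to\infty$ shows that $h_\eps\to h$ in $L^1_{loc}(\T\setminus\cN)$. Since $z_\eps\to\infty$, both assertions follow. \qed

\end{document}
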